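# Multidimensional magnetic Schrödinger operator. Optimal remainder estimates in the non-full-rank case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $d$-dimensional Schrödinger operator with smooth coefficients and a magnetic field of constant rank $2r<d$. Let $h$ be the semiclassical parameter, $\mu\lesssim h^{-1}$ the coupling constant, and $q=d-2r$. We prove local spectral asymptotics with the remainder $O(h^{1-d})$ for $q\ge2$, and $O(\mu^{1/2}h^{1-d})$ for $q=1$, $\mu\ge h^{-1/2}$. No non-degeneracy, multiplicity or non-resonance assumption is made, and examples show that both estimates are attained. The proof is variational and does not use the propagator.

## 0. Introduction

### 0.1. Preface

Let
$$A=\sum_{j,k\le d}\Pi_jg^{jk}(z)\Pi_k+V(z),\qquad \Pi_j=hD_j-\mu V_j(z),\qquad 0<h\le1\le\mu,\tag{0.1}$$
and suppose that $F_{jk}=\partial_kV_j-\partial_jV_k$ has constant rank $2r$, $0<2r<d$. Put $q=d-2r$ and $\hbar=\mu h$. Let $\pm if_1,\dots,\pm if_r$, $f_j>0$, be the non-zero eigenvalues of $(g^{jk})(F_{kl})$. The Landau levels and the magnetic Weyl expression are
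$$\lambda_\alpha=V+\hbar\sum_j(2\alpha_j+1)f_j,\qquad \mathcal N^{\mathsf{MW}}(z,\tau)=\frac{\varpi_q\,\hbar^rf_1\cdots f_r}{(2\pi)^{d-r}\sqrt{\det(g^{jk})}}\sum_{\alpha\in\mathbb Z_+^r}(\tau-\lambda_\alpha)_+^{q/2},$$
where $\varpi_q$ is the volume of the unit ball in $\mathbb R^q$. If $e(z,z',\tau)$ is the kernel of the spectral projector of $A$ and $\psi$ is a cut-off function, the quantity to estimate is
$$\mathsf R(\tau)=\Bigl|\int\bigl(e(z,z,\tau)-h^{-d}\mathcal N^{\mathsf{MW}}(z,\tau)\bigr)\psi(z)\,dz\Bigr|.$$

The closest earlier work is that of Ivrii [Iv1], which became Chapter 20 of [Iv2]. For general metrics and fields and $\mu\lesssim h^{-1}$ it gives
$$\mathsf R\le C\begin{cases}h^{1-d},&q\ge3,\\ h^{1-d}+\mu h^{5/3-d},&q=2,\\ \mu^{1/2}h^{1-d}+\mu h^{4/3-d},&q=1.\end{cases}\tag{0.2}$$
The terms $\mu h^{1+q/3-d}$ dominate once $\mu\gg h^{-2/3}$. They appear because the canonical form of $A$ is a *matrix* Schrödinger operator whose levels may cross. In [Iv1] they are reduced only under microhyperbolicity, constant multiplicities of the $f_j$, or number-theoretic assumptions. A remark in [Iv1, §5.6] asserts that in general no amount of smoothness improves them.

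We show that for smooth coefficients these terms are absent (Theorem 5.1):
$$\mathsf R\le Ch^{1-d}\quad(q\ge2),\qquad\qquad \mathsf R\le C\mu^{1/2}h^{1-d}\quad(q=1,\ \mu\ge h^{-1/2}).\tag{0.3}$$
For $q=1$ and $\mu\le h^{-1/2}$ one has the weak field estimate $\mathsf R\le Ch^{1-d}+C\hbar^{3/2}h^{-d}$ of [Iv1, §3.1], under the assumptions made there; we do not reprove it. Theorem 5.3 and Remark 5.2 show that for $d=5$ the resulting bound
$$h^{1-d}\bigl(1+\min(\mu^{1/2},\,\mu^{3/2}h^{1/2})\bigr)\tag{0.4}$$
is attained throughout $1\le\mu\le h^{-1}$.

One earlier statement needs a comment. For smooth coefficients, the survey [Iv3, Theorem 4] announces the estimates $O(h^{1-d})$ for $q=2$ and $O(h^{1-d}+\mu h^{2-\delta-d})$ for $q=1$. It gives no proof and refers to [Iv1]. The revised version of [Iv1], which is later than the survey, proves the first estimate only under extra assumptions, and we know of no earlier proof without them. By Theorem 5.3, the second cannot hold uniformly in $\tau$ when $d=5$. The obstruction is a third-order resonance, as observed in [Iv1, §5.5].

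### 0.2. Assumptions

We assume that

**(0.5)** the coefficients are real and smooth in the closed ball $\overline{B(0,1)}$, where $(g^{jk})$ is positive definite and $\operatorname{rank}F=2r$;

**(0.6)** $A$ is self-adjoint in $L^2(X)$, $X\supset B(0,1)$, it is given by (0.1) on $C_0^\infty(B(0,1))$, and $A\ge-c_0$;

**(0.7)** $\psi\in C_0^\infty(B(0,1))$, $|\tau|\le c_0$ and $1\le\mu\le c_0h^{-1}$.

Constants depend only on $c_0$, $\psi$, finitely many derivatives of the coefficients, and lower bounds for $(g^{jk})$ and $f_j$. We do not need $V\neq\tau$ or any special form of the metric. We may suppose that $h$ is small.

### 0.3. Method

As in [Iv1], we divide the phase space into zones according to the size $\rho$ of the momentum $p$ along $\operatorname{Ker}F$. In each zone we use $e^{i\omega\cdot z/h}$ times a cut-off as a trial operator for the Riesz mean $(\tau-A)_+$. This expresses traces of the spectral projector through traces of the Riesz mean, up to a *double* commutator with the cut-off. The double commutator is controlled by second derivatives of the coefficients and is insensitive to level crossings.

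For $q=2$ each zone then contributes $O(h^{1-d})$. A further argument is needed to avoid a logarithm when the zones are summed.

The trial operator inequality is a form of the averaged variational principle of Kröger [Kr] and Harrell–Stubbe [HS]. Riesz means are evaluated by the coherent state method of Berezin [Be] and Lieb, developed for strong fields in [LSY].

### 0.4. Plan of the paper

Section 1 reduces $A$ to a model operator, and Section 2 calculates Riesz means. Section 3 estimates the contribution of one zone. Section 4 removes the logarithm. Section 5 contains the main theorems.

## 1. Canonical form

### 1.1. Variational inequality

Let $E=E_\tau$ be the spectral projector of $A$ for $(-\infty,\tau)$, let $M=M_\tau=(\tau-A)_+$, and put $\operatorname{tr}=h^d\operatorname{Tr}$. For $\gamma>0$,
$$E_\tau\le\gamma^{-1}(M_{\tau+\gamma}-M_\tau)\le E_{\tau+\gamma}.\tag{1.1}$$

**Proposition 1.1.** *Let $A$, $A'$ be self-adjoint and bounded below. Let $J$ be a bounded operator from the space of $A'$ to that of $A$, with $JE'$ and $AJE'$ Hilbert–Schmidt. Then*
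$$\operatorname{Tr}J^*MJ\ge\operatorname{Tr}E'J^*(\tau-A)JE',\tag{1.2}$$
$$\operatorname{Tr}J^*MJ-\operatorname{Tr}JM'J^*\ge-\operatorname{Re}\operatorname{Tr}E'J^*(AJ-JA')E'.\tag{1.3}$$

*Proof.* The inequalities $M\ge0$ and $M\ge\tau-A$ give (1.2). Subtracting $\operatorname{Tr}JM'J^*=\operatorname{Tr}E'J^*J(\tau-A')E'$ gives (1.3). ∎

For self-adjoint $\Phi$ put $\mathcal D(\Phi)=\frac12\operatorname{tr}E[\Phi,[A,\Phi]]$. With $A'=A$ and $J=U\Phi$, $U$ unitary, (1.3) becomes
$$\operatorname{tr}M(U\Phi^2U^*-\Phi^2)+\operatorname{tr}E\,\Phi(U^*AU-A)\Phi+\mathcal D(\Phi)\ge0.\tag{1.4}$$

### 1.2. Reduction

On a ball $B(z,h)$, a linear gauge transformation and a dilation turn $A$ into a uniformly elliptic operator with uniformly smooth coefficients, because $\hbar\le c_0$. Interior estimates therefore give
$$|\Pi^\beta u(z)|^2\le C_\beta h^{-d}\sum_{j\le N_\beta}\|A^ju\|^2_{L^2(B(z,h))}.\tag{1.5}$$
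In particular $\eta\Pi^\beta E$ has Hilbert–Schmidt norm $O(h^{-d/2})$ for every cut-off $\eta$. Counting the admissible $\alpha_1$ for fixed $\alpha_2,\dots,\alpha_r$, we also have
$$\hbar^r\#\{\alpha:|\lambda_\alpha(z)-t|\le\gamma\}\le C(\gamma+\hbar)\qquad\text{for }t,\gamma\le C.\tag{1.6}$$

We call $A$ a *model operator* if it acts in $L^2(\mathbb R^d)$ with $z=(x,y)\in\mathbb R^q\times\mathbb R^{2r}$, the coefficients $g^{jk}$ and $V$ are constant outside a compact set, and
$$\Pi=(p,P),\qquad p=hD_x,\qquad P_j=hD_{y_j},\qquad P_{r+j}=hD_{y_{r+j}}-\mu y_j\quad(j\le r).$$

**Proposition 1.2.** *It suffices to prove* (0.3) *for model operators and $\psi=\eta^2$ with real $\eta\in C_0^\infty$.*

*Proof.* Apply the Darboux theorem for closed forms of constant rank. After a unitary change of variables and a gauge transformation, $A$ coincides near any given point with a model operator $A'$. Its potential is $V+h^2V_1$ with smooth $V_1$.

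By a partition of unity we may assume that $\psi$ is supported in such a chart. If $\chi=1$ on $\operatorname{supp}\psi$, then
$$4\psi=(\psi+\chi)^2-(\psi-\chi)^2,\tag{1.7}$$
so we may take $\psi=\eta^2$. Apply (1.3) with $J=\eta$ in both directions. Since $\operatorname{Re}\eta[A,\eta]=h^2\sum g^{jk}\partial_j\eta\,\partial_k\eta$, we get $\operatorname{tr}\eta^2M_\tau=\operatorname{tr}\eta^2M'_\tau+O(h^2)$. Now (1.1) with $\gamma=h$ gives
$$\operatorname{tr}\eta^2E'_{\tau-h}-Ch\le\operatorname{tr}\eta^2E_\tau\le\operatorname{tr}\eta^2E'_{\tau+h}+Ch.$$
By (1.6), changing $\tau-V$ by $O(h)$ changes $\mathcal N^{\mathsf{MW}}$ by $O(h)$ if $q\ge2$, and by $O(h+\hbar h^{1/2})=O(\mu^{1/2}h)$ if $q=1$. ∎

Until §5.2, $A$ is a model operator.

### 1.3. Frozen operator

Write $g(\cdot,\cdot)$ for the bilinear form $(g^{jk}(z))$, and split vectors as $e=(e',e'')\in\mathbb R^q\times\mathbb R^{2r}$. Let $k(z,p)$ be the minimum of $g(e,e)$ over all $e$ with $e'=p$. It is a positive definite quadratic form in $p$, and is attained at $e=T(z)p$ with $T(z)$ linear. Then
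$$2g(Tu,e)=u\cdot\nabla_pk(z,e'),\qquad g(e,e)-k(z,e')=g(e-Te',e-Te').\tag{1.8}$$

For $\zeta=(z_0,p_0)$ let $\mathbf a_\zeta$ be the operator in $L^2(\mathbb R^{2r})$ obtained from $A$ by freezing the coefficients at $z_0$ and replacing $p$ by $p_0$. Its eigenvalues are $k(\zeta)+\lambda_\alpha(z_0)$. Each $\alpha$ contributes $(\mu/2\pi h)^r$ to the diagonal of the spectral projector $E_\zeta$. Hence, up to the factor $(2\pi)^{-q}h^{2r}$, the diagonals of $E_\zeta$ and $(\tau-\mathbf a_\zeta)_+$ are
$$n=n_\tau=\frac{\hbar^r}{(2\pi)^{q+r}}\#\{\alpha:k+\lambda_\alpha<\tau\},\qquad m=m_\tau=\frac{\hbar^r}{(2\pi)^{q+r}}\sum_\alpha(\tau-k-\lambda_\alpha)_+.$$
These functions of $(z,p)$ are bounded, vanish for large $|p|$, and satisfy
$$\int n\,dp=\mathcal N^{\mathsf{MW}},\qquad\nabla_pm=-n\nabla_pk=O(|p|).\tag{1.9}$$

Let $\mathcal L_\zeta(z,p)$ be the diagonal of $E_\zeta(\tau-\mathbf a_{(z,p)})E_\zeta$, with the same normalization. All these operators commute with magnetic translations, so their diagonals are constant. Thus $\mathcal L_\zeta$ is a linear combination, with bounded coefficients, of $1$, $V(z)$ and $g^{jk}(z)p^\beta$, $|\beta|\le2$. The variational principle for the trace per unit volume gives
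$$\mathcal L_\zeta\le m,\qquad\mathcal L_\zeta(\zeta)=m(\zeta).\tag{1.10}$$
Consequently $m(z,0)+C|z|^2$ is convex, and the measure
$$\kappa=dz+\sum_{i,j\le q}|\partial_{x_i}\partial_{x_j}m(z,0)|$$
has mass $O(1)$ on bounded sets.

### 1.4. Symbols

Throughout, $\sqrt h\le\rho\le C$ and $\delta=1/(d+3)$. The spatial scale $\ell$ is either $1$ or $\min(1,\rho^\delta)$, so that
$$\ell^{-d-3}\le h^{-1/2}.\tag{1.11}$$
Put $W=\langle z\rangle^{-2d-2}\langle p/\rho\rangle^{-2d-2}$. We write $b\in S(\rho,\ell)$ if
$$|\partial_z^\alpha\partial_p^\beta b(z,p)|\le C_{\alpha\beta}\,\ell^{-|\alpha|}\rho^{-|\beta|}W.$$

A *cell* $Q$ is a cube of the lattice $\ell\mathbb Z^d$ that meets a fixed large ball. Its centre is $z_Q$, and $Q^*$ is the closed concentric cube of side $3\ell$. We write $b\in S_Q$ if $b=b_0((z-z_Q)/\ell,p/\rho)$ with $b_0$ in a bounded subset of the Schwartz space. If $b_Q\in S_Q$ for all cells, then $\sum_Q\pm b_Q\in S(\rho,\ell)$.

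We quantize polynomials in $\Pi$ with such coefficients by the $h$-Weyl rule $b\mapsto b^{\mathsf w}$. The symbol of $A$ is $a=g(\Pi,\Pi)+V$, up to $h^2$ times a smooth function of $z$. In every product of symbols below, at most one factor depends on $P$. Therefore $\mu$ does not enter the composition formula. It is the usual one [DS, Chapter 7], with $P$ dual to $y$, and each successive term gains a factor $h/(\rho\ell)$.

By $\mathcal O(\varepsilon)$ we denote a finite sum of operators $\varepsilon c^{\mathsf w}\Pi^\beta$, $|\beta|\le2$, with $c$ in the class under consideration. Let $\Phi=\varphi^{\mathsf w}$ with real $\varphi$, and $\varepsilon=(h/\rho\ell)^2$. Then
$$\Phi^2=(\varphi^2+\varepsilon c)^{\mathsf w},\qquad\Phi b^{\mathsf w}\Phi=(\varphi^2b)^{\mathsf w}+\mathcal O(\varepsilon),\qquad[\Phi,[A,\Phi]]=\mathcal O(\varepsilon),\tag{1.12}$$
whenever $b$ is a polynomial in $\Pi$ of degree at most 2 with smooth bounded coefficients depending on $z$.

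**Proposition 1.3.** *The trace norm of $h^dEb^{\mathsf w}\Pi^\beta E$ is $O(\rho^q)$ for $b\in S(\rho,\ell)$, and $O(\rho^q\ell^d)$ for $b\in S_Q$.*

*Proof.* Integrate (1.5) in $x$. It shows that for each $y$ the map $u\mapsto(\Pi^\beta Eu)(\cdot,y)\in L^2(\mathbb R^q)$ has norm $O(h^{-r})$. Hence the trace norm is at most $Ch^{q}\int\|b^{\mathsf w}(y)\|_1dy$, where $b^{\mathsf w}(y)$ acts in $L^2(\mathbb R^q)$. By [DS, Chapter 9] and scaling,
$$\|b^{\mathsf w}(y)\|_1\le Ch^{-q}\sum_{|\alpha|+|\alpha'|\le2q+1}\|(\ell\partial_x)^\alpha(h\ell^{-1}\partial_p)^{\alpha'}b\|_{L^1(dx\,dp)}.$$
It remains to note that $h/\ell\le\rho$. ∎

## 2. Riesz means: calculations

Put $\mathcal E(b)=\mathcal E_\tau(b)=\operatorname{tr}M_\tau b^{\mathsf w}-\iint b\,m_\tau\,dz\,dp$.

**Proposition 2.1.** (i) *If $b\in S(\rho,\ell)$, then $|\mathcal E(b)|\le Ch\rho^q$.*

(ii) *If $\eta\in C_0^\infty(\mathbb R^d)$ is real, then $\operatorname{tr}\eta^2M\le\iint\eta^2m+Ch$.*

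*Proof.* For $t>0$ let $G_t(z,p)$ be the centred Gaussian density with variances $h/2t$ in $x_j$, $th/2$ in $p_j$, and $h/2$ in $y_j$. We denote by $C_t$ any constant of the form $C(t+1/t)^{N_0}$, with $N_0$ depending only on $d$. Put
$$u_t(\zeta)=\operatorname{tr}M\,G_t(\cdot-\zeta)^{\mathsf w},\qquad\theta_t=\Bigl(\int G_t\,dp\Bigr)^{1/2}.$$
We shall use the identity, valid for real $\theta(z)$,
$$\theta A\theta=\sum\Pi_j\theta^2g^{jk}\Pi_k+\theta^2V-h^2\theta\sum\partial_j(g^{jk}\partial_k\theta).\tag{2.1}$$

*Step 1: lower bound.* Define $J_\zeta v=e^{ip_0\cdot x/h}\theta_t(z-z_0)v(y)$ for $v\in L^2(\mathbb R^{2r})$. Then $J_\zeta J_\zeta^*=(2\pi h)^qG_t(\cdot-\zeta)^{\mathsf w}$. By (1.2) with $A'=\mathbf a_\zeta$, followed by (2.1) and Taylor's formula,
$$u_t(\zeta)\ge\int\theta_t^2(z-z_0)\mathcal L_\zeta(z,p_0)\,dz-C_th\ge m(\zeta)-C_th.\tag{2.2}$$

Let $G$ be $G_t$ or $G_t*G_1$. By (1.10) we likewise have $m*G\ge m-C_th$. Next, $W*G-W$ is a combination, with coefficients $O(C_th)$, of second derivatives of Gaussian averages of $W$. Integrating the $p$-derivatives by parts once and using (1.9), we get $\iint W(m*G-m)=O(C_th\rho^q)$. Together these two facts give
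$$\iint W\,|m*G-m|\le C_th\rho^q.\tag{2.3}$$

*Step 2: upper bound.* Let $\varphi=(W*G_t)^{1/2}$ and $\Phi=\varphi^{\mathsf w}$. Then $|\partial_z^\alpha\partial_p^\beta\varphi|\le C_t\rho^{-|\beta|}W^{1/2}$. So (1.12) holds with $\ell=1$ and remainders in $C_tS(\rho,1)$, and $\varepsilon=h^2\rho^{-2}\le h$. We have
$$\operatorname{tr}\Phi^2M=\operatorname{tr}E\Phi(\tau-A)\Phi+\mathcal D(\Phi),\qquad\mathcal D(\Phi)=O(C_th\rho^q).$$

Let $\theta=\theta_1(\cdot-z_0)$, and let $A_{z_0}$ be $A$ with coefficients frozen at $z_0$. By (2.1),
$$\int\theta A_{z_0}\theta\,dz_0=A+\sum\Pi_jc^{jk}\Pi_k+c,$$
where $c^{jk}$ and $c$ are functions of size $O(h)$. Since $0\le\theta\Phi E\Phi\theta\le\theta\Phi^2\theta$, it follows that
$$\operatorname{tr}E\Phi(\tau-A)\Phi\le\int\operatorname{tr}\theta\Phi^2\theta\,(\tau-A_{z_0})_+\,dz_0+C_th\rho^q.$$
The operator $A_{z_0}$ is the direct integral over $p$ of the operators $\mathbf a_{(z_0,p)}$. Hence the integrand equals $\int(\sigma*G_1)(z_0,p)\,m(z_0,p)\,dp$, where $\sigma$ is the symbol of $\Phi^2$. Thus
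$$\iint Wu_t=\operatorname{tr}M(\varphi^2)^{\mathsf w}\le\iint W\,(m*G_t*G_1)+C_th\rho^q.$$
Combining this with (2.2) and (2.3), we obtain
$$\iint W\,|u_t-m*G_t|\le C_th\rho^q.\tag{2.4}$$
The argument of this step with $\Phi=\eta$ proves (ii).

*Step 3: deconvolution.* By (2.4), $|\mathcal E(b*G_t)|\le C_th\rho^q$ for $b\in S(\rho,\ell)$. Choose $N$ so large that the constants $C_t$ are integrable against $d\pi=t^{N-1}e^{-t}dt/\Gamma(N)$.

Put $b_1=(1-h\Delta_p/4)^Nb$. It belongs to $S(\rho,\ell)$ because $h\le\rho^2$, and
$$b=\int_0^\infty e^{th\Delta_p/4}b_1\,d\pi(t).$$
The function $b_1*G_t$ differs from $e^{th\Delta_p/4}b_1$ only by the averaging in $z$, that is, by an element of $C_th\ell^{-2}S(\rho,\ell)$. Hence
$$\mathcal E(b)=O(h\rho^q)+h\ell^{-2}\mathcal E(b'),\qquad b'\in S(\rho,\ell).$$
Apply this once more to $b'$, and estimate the last remainder by Proposition 1.3. Since $h^2\ell^{-4}\le h$, this proves (i). ∎

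**Corollary 2.2.** *If $b_Q\in S_Q$ are real, then $\sum_Q|\mathcal E(b_Q)|\le Ch\rho^q$. If $b\in S(\rho,\ell)$, then $|\operatorname{tr}M(\partial_{p_j}b)^{\mathsf w}|\le C\rho^{q+1}$.*

*Proof.* For the first claim apply (i) to $\sum\pm b_Q$ with suitable signs. For the second apply (i), integrate by parts using (1.9), and note that $h/\rho\le\rho$. ∎

## 3. Intermediate zone: estimates

In this section and the next, $\ell=\min(1,\rho^\delta)$.

### 3.1. Localization error

**Proposition 3.1.** *Let $\varphi\in S_Q$ be real and supported in $Q^*\times\{|p|\le2\rho\}$. Then*
$$\mathcal D(\varphi^{\mathsf w})\le Ch^2\rho^{q-2}\kappa(Q^*).$$

*Proof.* We first show that, for real $c\in S_Q$ with the same support condition and $j\le q$,
$$\operatorname{tr}E(c\,\partial_{x_j}a)^{\mathsf w}=\operatorname{tr}M(\partial_{x_j}c)^{\mathsf w}+O(h^{1/2}\ell^{-2}\rho^q).\tag{3.1}$$
By (1.7) we may take $c=\varphi_1^2$ with $\varphi_1\in S_Q$. Apply (1.4) with $\Phi=\varphi_1^{\mathsf w}$ and with $U$ the translation by $s=\pm\sqrt h$ in $x_j$. Here $\mathcal D(\Phi)=O(h\ell^{-2}\rho^q)$ by (1.12). Taylor's formula in $s$ gives
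$$s\bigl(\operatorname{tr}E(c\,\partial_{x_j}a)^{\mathsf w}-\operatorname{tr}M(\partial_{x_j}c)^{\mathsf w}\bigr)\ge-Ch\ell^{-2}\rho^q$$
for both signs of $s$. This is (3.1).

Now $[\varphi^{\mathsf w},[A,\varphi^{\mathsf w}]]=h^2\{\varphi,\{\varphi,a\}\}^{\mathsf w}+\mathcal O((h/\rho\ell)^3)$, where
$$\{\varphi,a\}=\sum_{j\le q}\partial_{p_j}\varphi\,\partial_{x_j}a-\sum_{j\le d}\partial_{z_j}\varphi\,\partial_{\Pi_j}a.$$
Since $\ell^{-2}\le C\rho^{-1}$, only one group of terms can exceed $h^2\rho^{-2}$:
$$[\varphi^{\mathsf w},[A,\varphi^{\mathsf w}]]=h^2\sum_{j\le q}(c_j\partial_{x_j}a)^{\mathsf w}+\mathcal O(h^2\rho^{-2}),\qquad c_j=\{\varphi,\partial_{p_j}\varphi\}\in\rho^{-2}\ell^{-1}S_Q.$$
By (3.1), Propositions 1.3 and 2.1, and (1.11),
$$2h^{-2}\mathcal D(\varphi^{\mathsf w})=\sum_j\iint\partial_{x_j}c_j\;m(z,p)\,dz\,dp+O(\rho^{q-2}\ell^d).$$
By (1.9), replacing $m(z,p)$ with $m(z,0)$ costs $O(\rho^q\ell^{d-2})=O(\rho^{q-2}\ell^d)$. Integration by parts in $p$ gives
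$$\int c_j\,dp=\sum_i\partial_{x_i}\Psi_{ij},\qquad\Psi_{ij}=\int\partial_{p_i}\varphi\,\partial_{p_j}\varphi\,dp=O(\rho^{q-2}).$$
So the main term equals $\sum\int\Psi_{ij}\,\partial_{x_i}\partial_{x_j}m(z,0)=O(\rho^{q-2}\kappa(Q^*))$. ∎

### 3.2. Shifts of the momentum

Fix $c_1\in(0,\frac12)$ such that $2c_1\rho^2\le k\le\rho^2/2c_1$ whenever $\rho/8\le|p|\le2\rho$. Put
$$\nu_\rho(z)=\hbar^r\#\{\alpha:c_1\rho^2\le\tau-\lambda_\alpha(z)\le\rho^2/c_1\},\qquad\Sigma_\rho=\sum_Q\Bigl(\kappa(Q^*)\int_{Q^*}\nu_\rho\,dz\Bigr)^{1/2}.$$
By (1.6) and the Cauchy–Schwarz inequality,
$$\nu_\rho\le C(\rho^2+\hbar),\qquad\Sigma_\rho\le C(\rho+\sqrt\hbar)\le C.\tag{3.2}$$
For an $\mathbb R^d$-valued symbol $\mathbf v=(\mathbf v',\mathbf v'')$ define the linear functional
$$\Delta(\mathbf v)=\operatorname{tr}E\,\bigl(2g(\mathbf v,\Pi)\bigr)^{\mathsf w}-\operatorname{tr}M(\operatorname{div}_p\mathbf v')^{\mathsf w}.$$

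**Proposition 3.2.** *Let $\rho\ge C_0\sqrt h$ with $C_0$ large enough. For each cell let $e_Q\in\mathbb R^d$ satisfy $|e_Q|\le C$ and $|e_Q-T(z)e_Q'|\le\beta$ on $Q^*$. Let $v_Q\in S_Q$ be real and supported where $\rho/4\le|p|\le\rho$ and $z$ lies in the cube of side $2\ell$ concentric with $Q$. Then*
$$\sum_Q|\Delta(v_Qe_Q)|\le Ch\rho^{q-1}\bigl(\Sigma_\rho+\beta+\sqrt h/\rho\bigr).$$

*Proof.* By (1.7) we may replace $v_Q$ by $\varphi^2$, with real $\varphi\in S_Q$ supported in $Q^*\times\{\rho/8\le|p|\le2\rho\}$. Let $e=e_Q$, $0<s\le\sqrt h$, $\omega=\pm se$, $\Phi=\varphi^{\mathsf w}$ and $\varepsilon=(h/\rho\ell)^2$.

Apply (1.4) with $U=e^{i\omega\cdot z/h}$. Then $U^*AU-A=(2g(\omega,\Pi))^{\mathsf w}+g(\omega,\omega)$, and $U\Phi^2U^*$ is $\Phi^2$ with its symbol shifted by $\omega'$ in $p$. The remainder $\varepsilon c$ of (1.12) contributes $O(s\varepsilon\rho^{q+1})$ to the first term of (1.4), by Corollary 2.2. We obtain
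$$\mp s\,\Delta(\varphi^2e)\le\operatorname{tr}Mb^{\mathsf w}+s^2\operatorname{tr}E\,\Phi g(e,e)\Phi+\mathcal D(\Phi)+Cs\varepsilon\rho^q,\tag{3.3}$$
where
$$b=\varphi^2(z,p-\omega')-\varphi^2+\omega'\cdot\nabla_p\varphi^2\in s^2\rho^{-2}S_Q.$$

The operator $\Phi g(e,e)\Phi$ is non-negative, so in the second term we may bound $E$ by the difference quotient (1.1) with $\gamma=c_1\rho^2$. The first two terms on the right of (3.3) then total at most
$$s^2\iint\varphi^2B\,dz\,dp+s^2\rho^{-2}\epsilon_Q+Cs^2\varepsilon\rho^q,$$
where
$$B=s^{-2}\bigl(m(z,p+\omega')-m-\omega'\cdot\nabla_pm\bigr)+g(e,e)\,n_{\tau+\gamma}.$$
Here $\epsilon_Q$ is a sum of quantities $|\mathcal E_\tau(b_Q)|$ and $|\mathcal E_{\tau+\gamma}(b_Q)|$ with $b_Q\in S_Q$. By Corollary 2.2, $\sum_Q\epsilon_Q\le Ch\rho^q$ for any choice of $s=s_Q$.

Let $k_1=k(z,p+\omega')-k(z,p)=\omega'\cdot\nabla_pk+s^2k(z,e')$. On $\operatorname{supp}\varphi$ it is $O(s\rho)$, and $|k_1|\le\gamma$ if $C_0$ is large. Convexity of $t\mapsto t_+$ gives $m(z,p+\omega')-m\le-n(z,p+\omega')k_1$. Together with (1.9) this yields
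$$B\le s^{-2}|k_1|\,|n(z,p+\omega')-n|+g(e,e)(n_{\tau+\gamma}-n)+\bigl(g(e,e)-k(z,e')\bigr)n.$$
The last term is $O(\beta^2)$ by (1.8).

A level $\lambda_\alpha$ enters the first two terms only if $|\tau-\lambda_\alpha-k|\le\gamma$, and then it is counted in $\nu_\rho$. It enters the first term only where $|\tau-\lambda_\alpha-k|\le Cs\rho$, which is a set of $p$ of measure $O(s\rho^{q-1})$. Therefore
$$\iint\varphi^2B\le C\rho^qN_Q,\qquad N_Q=\int_{Q^*}\nu_\rho\,dz+\beta^2\ell^d.$$

Using both signs in (3.3) and Proposition 3.1, we arrive at
$$|\Delta(\varphi^2e)|\le C\bigl(s\rho^qN_Q+s^{-1}h^2\rho^{q-2}\kappa(Q^*)+s\rho^{-2}\epsilon_Q+\varepsilon\rho^q\bigr).$$
Choose $s=\min\bigl(\sqrt h,\ h\rho^{-1}(\kappa(Q^*)/N_Q)^{1/2}\bigr)$ and sum over the $O(\ell^{-d})$ cells. By (1.11) and $\sum\kappa(Q^*)\le C$, the sum is at most
$$Ch\rho^{q-1}\sum_Q\bigl(N_Q\kappa(Q^*)\bigr)^{1/2}+Ch^{3/2}\rho^{q-2}.$$
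Finally, $\sum_Q(\ell^d\kappa(Q^*))^{1/2}\le C$. ∎

### 3.3. Conclusion

Fix $\chi\in C_0^\infty(\{|p|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for $|p|\le\frac12$. Put
$$\phi_\rho=\chi(p/\rho)-\chi(2p/\rho),\qquad\mathbf u_\rho=\frac{\psi\phi_\rho\,p}{2k(z,p)},\qquad b_\rho=\operatorname{div}_p\mathbf u_\rho\in\rho^{-2}S(\rho,1).$$

**Proposition 3.3.** *For $C_0\sqrt h\le\rho\le C$,*
$$\Bigl|\operatorname{tr}E(\psi\phi_\rho)^{\mathsf w}-\iint\psi\phi_\rho n-\mathcal E(b_\rho)\Bigr|\le Ch\rho^{q-2}\bigl(\Sigma_\rho+\rho^\delta+\sqrt h/\rho\bigr).$$

*Proof.* Let $\mathbf v=T\mathbf u_\rho$. By (1.8), $2g(\mathbf v,\Pi)=\mathbf u_\rho\cdot\nabla_pk=\psi\phi_\rho$. By (1.9), $\iint b_\rho m=\iint\psi\phi_\rho n$. So the left-hand side equals $|\Delta(\mathbf v)|$.

With a partition of unity $\eta_Q$ adapted to the cells, write
$$\mathbf v=\sum_Q\eta_QT(z_Q)\mathbf u_\rho+\sum_Q\eta_Q\bigl(T-T(z_Q)\bigr)\mathbf u_\rho.$$
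In the first sum take for $e_Q$ the columns of $T(z_Q)$. Then $\beta\le C\ell$, and the coefficients lie in $\rho^{-1}S_Q$. In the second sum take for $e_Q$ the coordinate vectors. Then $\beta\le C$, and the coefficients lie in $\ell\rho^{-1}S_Q$. Now apply Proposition 3.2 and (3.2). ∎

## 4. Case $q=2$ revised

For $q=2$, summing (3.2) over the zones would cost a factor $1+\sqrt\hbar\,|\log h|$. However, at a typical point only $O(\log(2+1/\hbar))$ zones contain a Landau level, and this removes the loss.

**Proposition 4.1.** *The sum of $\Sigma_\rho$ over all $\rho=2^{-j}$ with $\sqrt h\le\rho\le C$ is $O(1)$.*

*Proof.* Let $L=\log_2(2+1/\hbar)$, so that $2^{-L}\le\hbar$ and $L\sqrt\hbar\le C$. By (3.2), the indices $j\le C_1L$ contribute $O(1)$ for any fixed $C_1$. Let $j>C_1L$. Only $\alpha$ with $|\alpha|\le C/\hbar$ matter, and we consider only these.

Let $g''$ be the $yy$-block of $(g^{jk})$, and $\mathsf J$ the standard symplectic matrix. The smooth Hermitian matrix $\mathsf S=i(g'')^{1/2}\mathsf J(g'')^{1/2}$ has eigenvalues $\pm f_1,\dots,\pm f_r$. Let $\mathsf S_l$ act as $\mathsf S$ on the $l$-th factor of $(\mathbb C^{2r})^{\otimes r}$, and put
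$$B_\alpha(z)=\tau-V-\hbar\sum_l(2\alpha_l+1)\mathsf S_l.$$
These matrices have fixed size and are smooth uniformly in $\alpha$. The number $\tau-\lambda_\alpha$ is an eigenvalue of $B_\alpha$. Every eigenvalue of $B_\alpha$ has the form $\xi\cdot\vartheta$, where
$$\vartheta=(\tau-V,\hbar f_1,\dots,\hbar f_r),\qquad\xi\in\mathbb Z^{r+1},\qquad|\xi|\le H:=C2^L.$$
Let $Z(z)$ be the set of numbers $-\log_2|\lambda|$, where $\lambda$ runs over the non-zero eigenvalues of all the $B_\alpha(z)$.

*Step 1: $Z(z)$ is covered by $r+1$ intervals of length $O(L)$.* Among the integer vectors with $|\xi|\le H$ choose $\xi_1,\dots,\xi_{r+1}$ successively, so that $\xi_i$ minimizes $|\xi\cdot\vartheta|$ outside the span of $\xi_1,\dots,\xi_{i-1}$.

Suppose that $\xi$ lies in the span of $\xi_1,\dots,\xi_i$, with $i$ minimal. By Cramer's rule its coefficients are at most $H^{r+1}$ in modulus. Hence
$$|\xi_i\cdot\vartheta|\le|\xi\cdot\vartheta|\le(r+1)H^{r+1}|\xi_i\cdot\vartheta|,$$
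which proves the claim.

*Step 2: one cell.* Let $\tilde B_\alpha$ be the Taylor polynomial of $B_\alpha$ at $z_Q$ of degree $6(d+3)$. Then $\|B_\alpha-\tilde B_\alpha\|\le C\rho^6$ on $Q^*$. Let $\Lambda_{\alpha,1}\ge\Lambda_{\alpha,2}\ge\dots$ be the singular values of $\tilde B_\alpha$; we discard those that vanish identically. The product $(\Lambda_{\alpha,1}\cdots\Lambda_{\alpha,i})^2$ is comparable to the squared Hilbert–Schmidt norm of $\wedge^i\tilde B_\alpha$, which is a polynomial of bounded degree.

We use the Remez inequality of [BG]: a non-zero polynomial $\mathsf p$ of degree at most $N$ satisfies
$$\operatorname{mes}\{z\in Q^*:|\mathsf p(z)|\le\epsilon\sup\nolimits_{Q^*}|\mathsf p|\}\le4d\,\epsilon^{1/N}\operatorname{mes}Q^*.$$
It provides numbers $t_{\alpha,i}$ and a constant $c\in(0,1)$ such that
$$\operatorname{mes}\{z\in Q^*:|\log_2\Lambda_{\alpha,i}(z)+t_{\alpha,i}|\ge t\}\le C2^{-ct}\ell^d\qquad(t\ge0).\tag{4.1}$$

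Put $D=\min_{\alpha,i}|2j-t_{\alpha,i}|$. If $\alpha$ is counted in $\nu_\rho(z)$, then $\Lambda_{\alpha,i}(z)\asymp\rho^2$ for some $i$. Since there are $O(\hbar^{-r})$ indices $\alpha$, (4.1) gives
$$\bar\nu:=\ell^{-d}\int_{Q^*}\nu_\rho\,dz\le C2^{-cD}.$$

By (4.1) again, for large $C_2$ there is a set $Q^\circ\subset Q$ of measure at least $\ell^d/2$ on which $|\log_2\Lambda_{\alpha,i}+t_{\alpha,i}|\le C_2L$ for all $\alpha,i$. Take $C_1\ge C_2$ large.

If $D\le j$ and $z\in Q^\circ$, then some $\Lambda_{\alpha,i}(z)$ satisfies $|\log_2\Lambda_{\alpha,i}(z)+2j|\le D+C_2L\le2j$. This singular value is at least $\rho^4$, which is much larger than the Taylor error. Hence $\operatorname{dist}(2j,Z(z))\le D+C_2L+1$. If $D>j$, then $\bar\nu\le C\rho^c$. Taking (3.2) into account, we get in both cases
$$\bar\nu\le C\bigl(\rho^c+w_j(z)\bigr)\quad\text{for }z\in Q^\circ,\qquad w_j(z)=\min\bigl(\hbar,\ 2^{-c(\operatorname{dist}(2j,Z(z))-C_2L)}\bigr).$$

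*Step 3: summation.* By Step 1, $\sum_jw_j(z)^{1/2}\le CL\sqrt\hbar\le C$ for every $z$.

Let $\kappa^*$ be the Hardy–Littlewood maximal function of the restriction of $\kappa$ to a ball $\mathcal B$ containing all the $Q^*$. Then $\kappa(Q^*)\le C\ell^d\kappa^*(z)$ for $z\in Q$. Consequently
$$\Sigma_\rho\le C\sum_Q\int_{Q^\circ}\sqrt{\kappa^*}\,\bigl(\rho^{c/2}+w_j^{1/2}\bigr)\,dz,\qquad\text{so that}\qquad\sum_{j>C_1L}\Sigma_\rho\le C\int_{\mathcal B}\sqrt{\kappa^*}\,dz.$$
The last integral is $O(1)$ by the weak type $(1,1)$ inequality. ∎

## 5. Main theorems

### 5.1. Remainder estimates

**Theorem 5.1.** *Let conditions* (0.5)–(0.7) *hold.*

(i) *If $q\ge2$, then $\mathsf R(\tau)\le Ch^{1-d}$.*

(ii) *If $q=1$ and $\mu\ge h^{-1/2}$, then $\mathsf R(\tau)\le C\mu^{1/2}h^{1-d}$.*

*Proof.* By Proposition 1.2 we may take a model operator and $\psi=\eta^2$. By (1.9), $h^d\mathsf R=|\operatorname{tr}E\psi-\iint\psi n|$.

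Let $\rho^*$ be a fixed power of 2 such that $m_{\tau+1}=0$ for $|p|\ge\rho^*/2$. Let $\rho_*\ge C_0\sqrt h$ be a power of 2 with $\rho_*\asymp\sqrt h$ in case (i) and $\rho_*\asymp\mu^{-1/2}$ in case (ii). Decompose
$$\psi=\psi\bigl(1-\chi(p/\rho^*)\bigr)+\sum_{\rho_*<\rho\le\rho^*}\psi\phi_\rho+\psi\chi(p/\rho_*),$$
where the sum runs over powers of 2.

*Outer zone.* Here $n=0$. Up to $\mathcal O(h^2)$, the quantization of the first term is $K=\eta(1-\chi(p/\rho^*))\eta\ge0$. Since $E_\tau\le M_{\tau+1}$, the two parts of Proposition 2.1 give
$$0\le\operatorname{tr}EK\le\operatorname{tr}M_{\tau+1}K\le\iint\psi\bigl(1-\chi(p/\rho^*)\bigr)m_{\tau+1}+Ch=Ch.$$

*Intermediate zone.* By Propositions 3.3 and 2.1, each $\rho$ contributes an error $O(h\rho^{q-2})$. The sum is $O(h)$ for $q\ge3$, and $O(h/\rho_*)=O(\mu^{1/2}h)$ for $q=1$.

For $q=2$, the right-hand sides in Proposition 3.3 sum to $O(h)$ by Proposition 4.1. Moreover $\operatorname{div}_p(p/k)=0$ for $p\ne0$, so the sum of the $b_\rho$ telescopes:
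$$\sum_\rho b_\rho=\frac{\psi}{2k}\,p\cdot\nabla_p\bigl(\chi(p/\rho^*)-\chi(p/\rho_*)\bigr)\in S(\rho^*,1)+\rho_*^{-2}S(\rho_*,1).$$
By Proposition 2.1, $\sum_\rho\mathcal E(b_\rho)=O(h)$ as well.

*Inner zone.* For $q\ge2$, both the trace and the integral are $O(\rho_*^q)=O(h)$ by Proposition 1.3.

For $q=1$, use (1.7) to replace $\psi\chi(p/\rho_*)$ by $\varphi^2$ with real $\varphi\in S(\rho_*,1)$. Test (1.1) against $(\varphi^{\mathsf w})^2\ge0$, at the levels $\tau$ and $\tau-\gamma$. By Proposition 2.1, (1.12) and (1.6),
$$\Bigl|\operatorname{tr}E(\varphi^2)^{\mathsf w}-\iint\varphi^2n\Bigr|\le C\rho_*\bigl(\gamma+\hbar+h/\gamma+h^2\rho_*^{-2}\bigr).$$
Take $\gamma=\sqrt h$. Since $\hbar\ge\sqrt h$, the right-hand side is $O(\rho_*\hbar)=O(\mu^{1/2}h)$. ∎

**Remark 5.2.** The term $h^{1-d}$ cannot be improved for any $q$. For $A=|p|^2+|x|^2+|P|^2$ and integer $\mu$, the spectrum lies in $h\mathbb Z$. Thus $e(z,z,\tau)$ is constant on intervals of length $h$, while the main term grows on them by an amount $\gtrsim h^{1-d}$.

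### 5.2. Sharpness for $q=1$

Let $d=5$, $r=2$, and let $A$ be the Friedrichs extension in $L^2(\mathbb R^5)$ of
$$p^2+2(P_1^2+P_3^2)+e^{\varkappa y_1}P_2^2+e^{-\varkappa y_1}P_4^2,\qquad\varkappa=\min(1,\epsilon\mu^2h),\tag{5.1}$$
with $p$ and $P$ as in §1.2 and a small constant $\epsilon>0$. Here $f_1=2$ and $f_2=1$; this is the resonance considered in [Iv1, §5.5]. The coefficients are uniformly smooth in $B(0,1)$. For $\mu\ge(\epsilon h)^{-1/2}$ they do not depend on $h$ or $\mu$.

**Theorem 5.3.** *For the operator* (5.1), $0\le\psi\not\equiv0$ *and $1\le\mu\le h^{-1}$,*
$$\sup_{0\le\tau\le10}\mathsf R(\tau)\ge c\,h^{1-d}\min(\mu^{1/2},\,\mu^{3/2}h^{1/2}).$$

*Proof.* Put $\sigma=\varkappa/\mu=\min(\mu^{-1},\epsilon\hbar)$. Take the Fourier transform in $x,y_3,y_4$, writing $hD_{y_3}=\mu Y_1$ and $hD_{y_4}=\mu Y_2$. Substitute
$$s_1=\mu(y_1-Y_1),\qquad s_2=\mu e^{-\varkappa Y_1/2}(y_2-Y_2).$$
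Every fibre becomes $p^2+\mathbf a$, where
$$\mathbf a=2(\hbar^2D_1^2+s_1^2)+e^{\sigma s_1}\hbar^2D_2^2+e^{-\sigma s_1}s_2^2$$
has discrete spectrum and does not depend on $Y$. The substitution has the same Jacobian, in modulus, with respect to $Y$ as with respect to $(y_1,y_2)$. So for fixed $y$ the squared modulus of each normalized fibre eigenfunction has $Y$-integral 1. Let $\mathbf a_0$ be $\mathbf a$ with $\sigma=0$. We conclude that
$$\mathsf R(\tau)=c_\psi h^{-5}\hbar^2\,\bigl|\operatorname{Tr}(\tau-\mathbf a)_+^{1/2}-\operatorname{Tr}(\tau-\mathbf a_0)_+^{1/2}\bigr|,\qquad c_\psi>0.\tag{5.2}$$

The eigenvalues of $\mathbf a_0$ are $\hbar(2N+3)$, where $N=2\alpha_1+\alpha_2$. Take $N=\lceil2/\hbar\rceil$ and $\lambda_0=\hbar(2N+3)\le9$, and let $\mathcal V$ be the corresponding eigenspace. On the span of Hermite functions of bounded energy,
$$\mathbf a=\mathbf a_0+\sigma\mathbf a_1+O(\sigma^2),\qquad\mathbf a_1=s_1(\hbar^2D_2^2-s_2^2)=O(1).$$

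The compression of $\mathbf a_1$ to $\mathcal V$ is a Jacobi matrix of size $\lfloor N/2\rfloor+1$. Its diagonal is zero, and its off-diagonal entries are
$$-\hbar^{3/2}\sqrt{(\alpha_1+1)\alpha_2(\alpha_2-1)/2}.$$
Its norm is $O(1)$ and the sum of the squares of its entries is $\asymp N$. Hence it has at least $cN$ orthonormal eigenvectors $v$ whose eigenvalues $t$ satisfy $c\le|t|\le C$.

For such $v$ put $u=v-\sigma(\mathbf a_0-\lambda_0)^{-1}(\mathbf a_1-t)v$, with the inverse taken on $\mathcal V^\perp$. Then
$$\|u-v\|\le C\epsilon,\qquad\|(\mathbf a-\lambda_0-\sigma t)u\|\le C\epsilon\sigma.$$
Fix a non-negative $f\in C_0^\infty(\mathbb R\setminus\{0\})$ equal to 1 for $c/2\le|t|\le2C$. If $\epsilon$ is small, then $\langle f((\mathbf a-\lambda_0)/\sigma)v,v\rangle\ge\frac12$ for each of these $v$. Therefore
$$\operatorname{Tr}f\bigl((\mathbf a-\lambda_0)/\sigma\bigr)\ge c/\hbar,\qquad\operatorname{Tr}f\bigl((\mathbf a_0-\lambda_0)/\sigma\bigr)=0.\tag{5.3}$$

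By Abel's inversion formula,
$$f(\lambda)=\int(\tau-\lambda)_+^{1/2}\tilde f(\tau)\,d\tau,\qquad\tilde f(\tau)=\frac2\pi\int_\tau^\infty f''(t)(t-\tau)^{-1/2}dt.$$
The function $\tilde f$ is integrable and vanishes to the right of $\operatorname{supp}f$. After rescaling, (5.2) shows that the difference of the two traces in (5.3) is at most $C\sigma^{-1/2}h^5\hbar^{-2}\sup_{0\le\tau\le10}\mathsf R(\tau)$. Hence $\sup\mathsf R\ge c\,h^{-5}\hbar\,\sigma^{1/2}$, which is the assertion. ∎

**Remark 5.4.** Our proof uses a large finite number of derivatives of the coefficients, so it does not improve (0.2) in the low regularity classes of [Iv1]. We do not know the least smoothness under which Theorem 5.1 holds.

## References

[Be] F. A. Berezin, *Covariant and contravariant symbols of operators*, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134–1167.

[BG] Yu. A. Brudnyi and M. I. Ganzburg, *On an extremal problem for polynomials in $n$ variables*, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 344–355.

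[DS] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

[HS] E. M. Harrell II and J. Stubbe, *On sums of graph eigenvalues*, arXiv:1308.5340.

[Iv1] V. Ivrii, *Multidimensional magnetic Schrödinger operator. II. Non-full-rank case*, arXiv:math/0510328 (revised version).

[Iv2] V. Ivrii, *Microlocal Analysis, Sharp Spectral Asymptotics and Applications*, vol. IV, Springer, 2019.

[Iv3] V. Ivrii, *Magnetic Schrödinger operator: geometry, classical and quantum dynamics and spectral asymptotics*, arXiv:math/0603120.

[Kr] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992), 353–357.

[LSY] E. H. Lieb, J. P. Solovej and J. Yngvason, *Asymptotics of heavy atoms in high magnetic fields. II. Semiclassical regions*, Comm. Math. Phys. 161 (1994), 77–124.
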